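\documentclass[oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheoremstyle{colon}{}{}{\itshape}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\colim}{colim}

\title{A short proof of Ronan's criterion for Quillen cofibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of Ronan's theorem that an $h$-cofibration with $q$-cofibrant target is a $q$-cofibration with $q$-cofibrant source. We subdivide cells into small cubes and then write down a single retract diagram, which gives both conclusions at once. The proof is equivariant and makes no use of manifolds, so it is valid for any topological group.
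\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we show that an equivariant Hurewicz cofibration into a cofibrant $G$-space is, by explicit formulas, a retract of a cofibration between cofibrant $G$-spaces. Writing $\cC$ for the set of subgroups of $G$ from which cells may be formed, we obtain an elementary proof of the following criterion:

\begin{theorem}\label{intro-main}
Let $B$ be a $\cC$-cofibrant $G$-space. Then every $hG$-cofibration $i\colon A\to B$ is a $\cC$-cofibration, and its source $A$ is $\cC$-cofibrant.
\end{theorem}

For compact Lie groups, Theorem \ref{intro-main} is due to Ronan, \cite[Theorems 1.2 and 2.6]{R26}, whose proof is the only earlier one that we know. It has three stages. The case where $A$ is already known to be cofibrant is settled first, by correcting homotopy lifts against acyclic fibrations. That case is then combined with the existence of equivariant triangulations and collars of smooth $G$-manifolds, \cite{I83} and \cite{K07}, to show that invariant open subspaces of cells are cofibrant relative to their boundaries. Finally, transfinite cell attachments are restricted to open subspaces, to show that an open neighbourhood which retracts onto $A$ is cofibrant.

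The proof in Section \ref{sec-main} needs none of these stages. It rests on the observation that the cells of a cell complex, unlike those of a CW complex, can be subdivided independently of one another, because attaching maps are not required to be cellular. If $B$ is a retract of a cell complex $Z$, then after subdivision there is a subcomplex $P\subset Z$ which contains $A$ and stays close to it. It turns out that $i$ is a retract of $P\times\{0\}\to Z\times I$. Apart from the formal properties of cofibrations recalled below, all we use is the compactness of a cube.

Two of the ideas involved are classical. Surrounding a set by small cubes or simplices is the usual way to show that a compact Euclidean neighbourhood retract is a retract of a finite complex, see \cite[Appendix]{H02}. The description of cofibrations in Lemma \ref{strom}, and the device of evaluating a homotopy along the graph of a function, are due to Str{\o}m, \cite{S66} and \cite{S68}. The latter also appears in \cite[Proposition 17.1.4]{MP12} and \cite[Lemma 2.1]{R26}. Our contribution is to carry out the subdivision in an arbitrary cell complex, and to combine it with Str{\o}m's device in one retraction.

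In Section \ref{sec-more}, we note that the same formulas prove a relative statement:

\begin{theorem}\label{intro-rel}
Given maps $C\xrightarrow{j}A\xrightarrow{i}B$, suppose that $ij$ is a $\cC$-cofibration and $i$ is an $hG$-cofibration. Then $i$ and $j$ are both $\cC$-cofibrations.
\end{theorem}

For compact Lie groups, and with $j$ assumed to be a $\cC$-cofibration, this is \cite[Lemma 2.2]{R26}. We end by recovering Ronan's result on the cofibrancy of open subspaces, \cite[Corollary 2.5]{R26}. Neither Section \ref{sec-more} nor the appendix is used in the proof of Theorem \ref{intro-main}.

\textbf{Notations and Conventions}

We work in compactly generated weak Hausdorff spaces. We fix a topological group $G$ and a set $\cC$ of closed subgroups. Maps are equivariant, and $G$ acts trivially on $I=[0,1]$, on $\mathbb{R}$ and on cubes. An $hG$-cofibration is a map with the equivariant homotopy extension property. A $\cC$-cofibration is a retract of a transfinite composite of pushouts of the cells
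\[
G/H\times\partial I^k\to G/H\times I^k,\qquad H\in\cC,\quad k\geq 0,
\]
and $B$ is $\cC$-cofibrant if $\emptyset\to B$ is a $\cC$-cofibration. When $G$ is compact Lie, these are the cofibrations of the $\cC$-model structure, \cite[Proposition B.7]{S18}, used in \cite{R26}. For $G=1$ and $\cC=\{1\}$, they are the $q$-cofibrations.

By a \emph{sequential cell complex} we mean a map $Z_0\to Z=\colim_{n\in\mathbb{N}}Z_n$, where each $Z_n$ is obtained from $Z_{n-1}$ by attaching a set of cells, of any dimensions. We use three standard facts, for which see \cite[Sections 2.1 and 2.4]{H99} and \cite[Appendices A and B]{S18}. None of them depends on $G$ being compact Lie.
\begin{enumerate}
\item[(a)] The $\cC$-cofibrations are closed under coproducts, pushouts, sequential composites and retracts. They are $hG$-cofibrations, and $hG$-cofibrations are closed embeddings.
\item[(b)] If $C\to Z$ is a $\cC$-cofibration and $(K,L)$ is a CW pair with trivial action, then $Z\times L\cup C\times K\to Z\times K$ is a $\cC$-cofibration. In particular, so is $G/H\times L\to G/H\times K$ for $H\in\cC$.
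\item[(c)] If $C\to B$ is a $\cC$-cofibration, then $B$ is a retract, under $C$, of a sequential cell complex $Z$ with $Z_0=C$.
\end{enumerate}
Fact (c) is the small object argument. Countably many stages suffice because a map $G/H\times\partial I^k\to Z$ is determined on the compact space $\{eH\}\times\partial I^k$, and so factors through some $Z_n$.

\section{A Hurewicz cofibration into a cofibrant space is a Quillen cofibration}\label{sec-main}

We begin with the subdivision. For the main theorem, only the case $Z_0=\emptyset$ is needed.

\begin{lemma}\label{cubes}
Let $Z_0\to Z$ be a sequential cell complex and let $u\colon Z\to I$ be a map which vanishes on $Z_0$. Then there is a closed $G$-subspace $P\subset Z$ with
\[
u^{-1}(0)\subset P\subset u^{-1}([0,\tfrac12])
\]
such that $Z_0\to P$ and $P\to Z$ are $\cC$-cofibrations.
\end{lemma}

\begin{proof}
Starting from $P_0=Z_0$, we construct $\cC$-cofibrations $P_n\to Z_n$, regarded as inclusions, such that
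\begin{equation}\label{sandwich}
Z_n\cap u^{-1}([0,2^{-n-1}])\ \subset\ P_n\ \subset\ u^{-1}([0,\tfrac12]).
\end{equation}
Let $n\geq1$, and let $\chi\colon G/H\times I^k\to Z_n$ be a cell attached at stage $n$. Since $u$ is invariant, $u\chi(gH,x)=f(x)$ for some continuous $f\colon I^k\to I$. Cut $I^k$ into a grid of equal closed cubes, on each of which $f$ varies by at most $2^{-n-1}$. Let $Q$ be the union of those cubes on which $f\leq 2^{-n}$ everywhere. Then $Q$ contains every point at which $f\leq 2^{-n-1}$. Also, $\chi$ sends $G/H\times(Q\cap\partial I^k)$ into $Z_{n-1}\cap u^{-1}([0,2^{-n}])$, which lies in $P_{n-1}$ by induction.

We may therefore form $P_n$ from $P_{n-1}$ by attaching $G/H\times Q$ along $G/H\times(Q\cap\partial I^k)$, for every cell of stage $n$. Then $Z_n$ is obtained from $Z_{n-1}\cup_{P_{n-1}}P_n$ by attaching each $G/H\times I^k$ along $G/H\times(Q\cup\partial I^k)$. The grid makes $(Q,Q\cap\partial I^k)$ and $(I^k,Q\cup\partial I^k)$ into CW pairs, so
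\begin{equation}\label{steps}
P_{n-1}\to P_n\qquad\text{and}\qquad Z_{n-1}\cup_{P_{n-1}}P_n\to Z_n
\end{equation}
are $\cC$-cofibrations. Hence so is $P_n\to Z_n$, which is a pushout of $P_{n-1}\to Z_{n-1}$ followed by the second of these maps. The choice of $Q$ gives \eqref{sandwich}.

Put $P=\colim P_n$. Then $Z_0\to P$ is the composite of the first maps in \eqref{steps}, and $P\to Z$ is the composite of the maps $Z_{n-1}\cup_{P_{n-1}}P\to Z_n\cup_{P_n}P$, which are pushouts of the second. So both are $\cC$-cofibrations, and the required inclusions follow from \eqref{sandwich}.
\end{proof}

Next we recall Str{\o}m's description of a cofibration, \cite[Lemma 4]{S68}, together with its proof:

\begin{lemma}\label{strom}
If $A\subset B$ is an $hG$-cofibration, then there are maps $u\colon B\to I$ and $h\colon B\times I\to B$ such that $u|_A=0$, $h(b,0)=b$ for all $b$, and $h(b,u(b))\in A$ whenever $u(b)<1$.
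\end{lemma}

\begin{proof}
The homotopy extension property gives a retraction $(h,v)\colon B\times I\to B\times\{0\}\cup A\times I$. Set $u(b)=\max_{t\in I}\,(t-v(b,t))$. This is an invariant function with values in $I$, it vanishes on $A$, and it is continuous because $I$ is compact. If $u(b)<t\leq1$, then $v(b,t)>0$ and so $h(b,t)\in A$. Since $A$ is closed, we can let $t$ decrease to $u(b)$.
\end{proof}

The main theorem now comes down to two formulas:

\begin{theorem}\label{main}
Let $B$ be a $\cC$-cofibrant $G$-space. Then every $hG$-cofibration $i\colon A\to B$ is a $\cC$-cofibration, and its source $A$ is $\cC$-cofibrant.
\end{theorem}

\begin{proof}
Take $u$ and $h$ from Lemma \ref{strom}. By (c), there are maps $B\xrightarrow{s}Z\xrightarrow{r}B$ with $rs=1$, where $\emptyset\to Z$ is a sequential cell complex. Let $P\subset Z$ be given by Lemma \ref{cubes} for the map $ur$. Define $\sigma\colon B\to Z\times I$ and $\rho\colon Z\times I\to B$ by
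\[
\sigma(b)=\big(s(b),\,u(b)\big),\qquad \rho(z,t)=h\big(r(z),\,\max\{ur(z)-t,\,0\}\big).
\]
Then $\rho\sigma(b)=h(b,0)=b$. If $a\in A$, then $urs(a)=u(a)=0$, so $\sigma(a)\in P\times\{0\}$. If $z\in P$, then $ur(z)<1$, so $\rho(z,0)=h(r(z),ur(z))\in A$. Thus we have a retract diagram:
\[
\begin{tikzcd}
A \arrow{r}{\sigma} \arrow[swap]{d}{i} & P\times\{0\} \arrow{r}{\rho} \arrow{d} & A \arrow{d}{i}\\
B \arrow[swap]{r}{\sigma} & Z\times I \arrow[swap]{r}{\rho} & B
\end{tikzcd}
\]
The middle map is the composite $P\times\{0\}\to Z\times\{0\}\to Z\times I$, which is a $\cC$-cofibration by Lemma \ref{cubes} and (b). Hence so is its retract $i$. Likewise, $A$ is a retract of the $\cC$-cofibrant space $P$.
\end{proof}

\section{Applications to the relative case and to open subspaces}\label{sec-more}

Allowing $Z_0$ to be non-empty gives Theorem \ref{intro-rel}:

\begin{theorem}\label{relative}
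Given maps $C\xrightarrow{j}A\xrightarrow{i}B$, suppose that $ij$ is a $\cC$-cofibration and $i$ is an $hG$-cofibration. Then $i$ and $j$ are both $\cC$-cofibrations.
\end{theorem}

\begin{proof}
Regard $C\subset A\subset B$ as closed subspaces. Repeat the proof of Theorem \ref{main}, now taking $Z_0=C$ and taking $s$ and $r$ to be maps under $C$. Lemma \ref{cubes} applies because $u|_C=0$. For $c\in C$, we have $\sigma(c)=(c,0)$ and $\rho(c,t)=c$. So $j$ is a retract of the $\cC$-cofibration $C\to P$, and $i$ is a retract of the composite
\[
P\times\{0\}\cup C\times I\ \longrightarrow\ Z\times\{0\}\cup C\times I\ \longrightarrow\ Z\times I.
\]
The first map is a pushout of $P\to Z$, and the second is a $\cC$-cofibration by (b).
\end{proof}

Although the proofs above avoid open subspaces, Lemma \ref{cubes} can also be applied to them, by the familiar method of embedding an open set as a closed graph:

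\begin{corollary}\label{open}
If $B$ is $\cC$-cofibrant, then so is every invariant open subspace $U\subset B$.
\end{corollary}

\begin{proof}
Choose $w\colon B\to[0,\infty)$ which is positive exactly on $U$, using Lemma \ref{cozero}, and define $u\colon B\times\mathbb{R}\to I$ by $u(b,t)=\min\{1,|1-tw(b)|\}$. By (b) and (c), there are maps $B\times\mathbb{R}\xrightarrow{s}Z\xrightarrow{r}B\times\mathbb{R}$ with $rs=1$, where $\emptyset\to Z$ is a sequential cell complex. Let $P$ be given by Lemma \ref{cubes} for $ur$. Then $b\mapsto s(b,1/w(b))$ sends $U$ into $P$. The first coordinate of $r$ sends $P$ into $U$, because $w(b)=0$ forces $u(b,t)=1$. So $U$ is a retract of $P$.
\end{proof}

\section{Appendix on invariant open sets}

The following routine fact was used only in Corollary \ref{open}.

\begin{lemma}\label{cozero}
If $U$ is an invariant open subspace of a $\cC$-cofibrant $G$-space $B$, then there is a map $w\colon B\to[0,\infty)$ which is positive exactly on $U$.
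\end{lemma}

\begin{proof}
By pulling $U$ back along a retraction, we may suppose that $\emptyset\to B$ is a sequential cell complex, and we define $w$ one stage at a time. The preimage of $U$ in a cell has the form $G/H\times V$, with $V\subset I^k$ open. By induction, we are given a non-negative function on $\partial I^k$ which is positive exactly on $V\cap\partial I^k$. Extend it by zero to the closed set $F=\partial I^k\cup(I^k\setminus V)$, and then to a non-negative function on $I^k$ by Tietze's theorem. Adding the distance to $F$, read as $1$ if $F$ is empty, gives an extension which is positive exactly on $V$.
\end{proof}

\begin{thebibliography}{Kan07}

\bibitem[Hat02]{H02}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Hov99]{H99}
M.~Hovey, \emph{Model categories}, Mathematical Surveys and Monographs 63, American Mathematical Society, 1999.

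\bibitem[Ill83]{I83}
S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem[Kan07]{K07}
M.~Kankaanrinta, \emph{Equivariant collaring, tubular neighbourhood and gluing theorems for proper Lie group actions}, Algebr. Geom. Topol. \textbf{7} (2007), 1--27.

\bibitem[MP12]{MP12}
J.~P. May and K.~Ponto, \emph{More concise algebraic topology}, University of Chicago Press, 2012.

\bibitem[Ron26]{R26}
A.~Ronan, \emph{A criterion for a Hurewicz cofibration to be a Quillen cofibration}, arXiv:2602.08317, 2026.

\bibitem[Sch18]{S18}
S.~Schwede, \emph{Global homotopy theory}, New Mathematical Monographs 34, Cambridge University Press, 2018.

\bibitem[Str66]{S66}
A.~Str{\o}m, \emph{Note on cofibrations}, Math. Scand. \textbf{19} (1966), 11--14.

\bibitem[Str68]{S68}
A.~Str{\o}m, \emph{Note on cofibrations II}, Math. Scand. \textbf{22} (1968), 130--142.

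\end{thebibliography}

\end{document}
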